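\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{Exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\bn{{\mathbb N}}\def\bz{{\mathbb Z}}\def\br{{\mathbb R}}
\def\cp{{\mathcal P}}\def\cs{{\mathcal S}}\def\cw{{\mathcal W}}
\def\gph{{\mathfrak h}}
\def\b{\beta}\def\g{\gamma}\def\G{\Gamma}\def\d{\delta}\def\eps{\varepsilon}
\def\l{\lambda}\def\La{\Lambda}\def\m{\mu}\def\r{\rho}\def\om{\omega}\def\Om{\Omega}
\def\itm#1{\par\noindent$(#1)$\ }
\newcommand{\comb}{\dashv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ccr}{CCR}

\begin{document}

\title[Bose--Einstein condensation on transient graphs]
{Bose--Einstein condensation as a thermodynamic limit on arbitrary transient graphs}
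\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite volume limits of the Gibbs states of the pure hopping model on an arbitrary infinite connected graph of bounded degree. We show that the limit theorem proved by Fidaleo, Guido and Isola for the combs $\bz^d\comb\bz$, $d\geq3$, holds on every transient graph, along suitable exhaustions by subgraphs. Along a prescribed exhaustion it may fail. Condensation still occurs exactly when the number of particles at one site exceeds a critical value, and the condensate is then a mixture of Perron--Frobenius weights. We determine the convex set of weights which take part in such mixtures, and we characterize the graphs for which the limit does not depend on the exhaustion.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with free Bosons on an infinite connected graph $X$ of bounded degree. The one particle energy is the {\it pure hopping Hamiltonian}
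$$
H=\|A\|I-A,
$$
$A$ being the adjacency operator. We ask which states exhibiting Bose--Einstein condensation (BEC) are limits of finite volume Gibbs states.

The model comes from the physics of arrays of Josephson junctions \cite{BCRSV}; for periodic lattices see \cite{M}. Fidaleo, Guido and Isola computed the limit for the combs $\bz^d\comb\bz$, $d\geq3$, exhausted by cubes $\La_n$ with periodic boundary conditions on the base. To recall their result, set $b(t)=(e^{\b t}-1)^{-1}$. Let $H_n$ be the Hamiltonian in $\La_n$, $E_n$ its lowest eigenvalue, and $v_n$ its ground state, normalized to $1$ at a root. Given chemical potentials $\m_n<E_n$, put
\begin{equation}\label{cn}
c_n=\frac1{(E_n-\m_n)\|v_n\|^2}\,.
\end{equation}
Theorem 10.14 of \cite{FGI} says\footnote{In \cite{FGI} the ground state is normalized so that $\|v_n\|^2$ is the volume of the base, and $E_n$, which is exponentially small, is omitted.} that, if $\m_n\to0$ and $c_n\to c<\infty$, then
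\begin{align}
\lim_n\,\langle\xi,b(H_n-\m_n)\eta\rangle&=\langle\xi,b(H)\eta\rangle+\frac c\b\langle\xi,v\rangle\langle v,\eta\rangle,\label{law}\\
\lim_n\,|\La_n|^{-1}\Tr b(H_n-\m_n)&=\r_c(\b).\label{dens}
\end{align}
Here $v=\lim v_n$ is a {\it Perron--Frobenius weight}, that is a positive solution of $Av=\|A\|v$. The number $\r_c(\b)$ is the critical density, and $\xi,\eta$ run over a space of test functions which is invariant under the dynamics.

It was suggested in \cite{FGI} that the transience of $A$ decides whether BEC occurs. Fidaleo \cite{F2} confirmed this at the level of infinite volume states: on a transient graph the right hand side of \eqref{law} defines a locally normal KMS state, while recurrence excludes condensation. The factor decomposition of such states is studied in \cite{K}. As far as we know, they have been obtained as {\it limits of Gibbs states} only where the resolvent can be computed. Besides the cases already mentioned, this was done for $\bn$ and $\bn\comb\bz^d$ in \cite{F2}, and in part for some perturbed Cayley trees in \cite{F1}.

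We treat all graphs at once, and obtain the following results.
\begin{itemize}
\item {\it Every} transient graph has an exhaustion by finite connected subgraphs along which \eqref{law} holds, with the constant given by \eqref{cn}. If the graph is amenable, both \eqref{law} and \eqref{dens} hold along a density zero modification of a subsequence of any given amenable exhaustion (Theorem \ref{main}).
\item For {\it every} exhaustion, with free, periodic or more general boundary conditions, BEC occurs if and only if the mean number $\r$ of particles at the root $o$ exceeds $\r_o=\langle\d_o,b(H)\d_o\rangle$. Each limit point then has two--point function
$$
\langle\xi,b(H)\eta\rangle+(\r-\r_o)\int\langle\xi,v\rangle\langle v,\eta\rangle\,d\nu(v),
$$
where $\nu$ is a probability measure on the normalized Perron--Frobenius weights (Theorem \ref{general}). Proposition \ref{list} says exactly which of these states occur for some boundary condition.
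\item Call a weight {\it admissible} if it is square summable on every set $U$ with finite boundary and $\|A_U\|<\|A\|$. With free boundary conditions only admissible weights occur, and each extreme admissible weight occurs alone. Consequently the thermodynamic limit exists along all exhaustions if and only if there is just one admissible weight (Corollary \ref{unique}). This is the case for the combs above, whose limit state is thus independent of the shape of the regions.
\item For a prescribed exhaustion \eqref{law} is false in general, already for boxes in a ladder with one rung removed (Example \ref{ladder2}).
\end{itemize}

The main difficulty lies in the first statement. The constant \eqref{cn} only sees the ground state, whereas excited levels may also be macroscopically occupied, as in the generalized condensation of \cite{BLP}. To rule this out with no information on the graph, we join a neighbourhood of the root to a distant region of low energy by a path of length $\ell$, in the manner of a classical dumbbell domain. We can arrange that the spectral gap is at least of order $(\|A\|/2)^{-2\ell}$, while the low levels reach the root with a weight which is exponentially smaller.

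Several tools are borrowed. The reduction to the resolvent is from \cite{FGI}. The use of Chebyshev polynomials in Lemma \ref{spheres} is in the spirit of \cite{C}, and Lemma \ref{gate} adapts a standard argument of Martin boundary theory, cf.\ \cite{W}. The boundary conditions in Proposition \ref{list} are a discrete form of those of De Wilde and Seiringer \cite{DS}, who showed that in $\br^d$ any family of harmonic functions condenses for some self--adjoint boundary condition.

\section{Geometrical preliminaries}

Throughout, $X$ is an infinite connected simple graph of bounded degree, identified with its set of vertices, and $\l:=\|A\|\geq2$. We fix a root $o$, and write $|x|=d(o,x)$ and $B_r=\{|x|\leq r\}$. A subset $U\subset X$ is regarded as an induced subgraph, with adjacency operator $A_U$. Its boundary $\partial U$ consists of the vertices outside $U$ which have a neighbour in $U$. We set
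$$
H_U=\l-A_U,\qquad E(U)=\min\sigma(H_U)=\l-\|A_U\|\geq0 .
$$
Functions and matrices defined on $U$ are extended by zero, and their convergence is always meant pointwise. We write $u\otimes u$ for the matrix $u(x)u(y)$.

For $\m<E(U)$ the entries of
\begin{equation}\label{neumann}
G_U^\m:=(H_U-\m)^{-1}=\sum_{k\geq0}(\l-\m)^{-k-1}A_U^k
\end{equation}
are nonnegative, and increase with $U$ and $\m$. A finite set $U$ has $E(U)>0$. As $U\uparrow X$, we have $E(U)\downarrow0$ and $G_U^0\uparrow G:=\sum_k\l^{-k-1}A^k$. One says that $A$, or $X$, is {\it transient} if $G$ has finite entries, and {\it recurrent} otherwise. If $m_x$ is the spectral measure of $H$ at $\d_x$, then $G(x,x)=\int t^{-1}dm_x(t)$.

We shall often use the obvious {\it Harnack inequality}
\begin{equation}\label{harnack}
u\geq0,\quad (Au)(x)\leq s\,u(x)\quad\Longrightarrow\quad u(y)\leq s\,u(x)\ \text{ for all }y\sim x.
\end{equation}
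For instance, it gives $G(x,x)\leq\l^{2|x|}G(o,o)$. We also recall that, if $M$ is a finite real positive definite matrix and $M'$ is obtained by deleting the row and column $z$, then
\begin{equation}\label{schur}
M^{-1}-(M')^{-1}=u\otimes u,\qquad u=M^{-1}(z,z)^{-1/2}M^{-1}\d_z .
\end{equation}

We say that $U$ is {\it gapped} if $E(U)>0$.

\begin{Lemma}\label{weyl}
Let $A$ be transient. If $U$ is gapped and $S$ is finite, then $U\cup S$ is gapped.
\end{Lemma}
\begin{proof}
The operator $A_{U\cup S}$ is a finite rank perturbation of $A_U\oplus0$. If $E(U\cup S)=0$, Weyl's theorem shows that $0$ is an eigenvalue of $H_{U\cup S}$. An eigenvector $f$ satisfies $\langle f,Hf\rangle=0$, hence $Hf=0$. Then some $m_x$ has an atom at $0$, against transience.
\end{proof}

\begin{Lemma}\label{spheres}
Let $Y\subset X$ be connected, $z\in Y$ and $k\geq1$. At most $4(\l/2)^{2k}$ vertices have distance $k$ from $z$ in the graph $Y$.
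\end{Lemma}
\begin{proof}
The Chebyshev polynomial $P(t)=2^{k-1}t^k+\cdots$ is bounded by $1$ on $[-1,1]$, so $P(A_Y/\l)\d_z$ has norm at most $1$. Its value at a vertex $y$ at distance $k$ from $z$ is $2^{k-1}\l^{-k}A_Y^k(y,z)\geq\frac12(2/\l)^k$.
\end{proof}

An {\it exhaustion} is an increasing sequence of finite sets $\La_n\ni o$ whose union is $X$. It is {\it connected} if each $\La_n$ is, and {\it amenable} if $|\partial\La_n|/|\La_n|\to0$.

\begin{Dfn}\label{approx}
An {\it approximation} of $X$ consists of an exhaustion and of symmetric matrices $A_n$ on $\La_n$, with nonnegative entries, such that
\itm{a} for each $x$, $A_n\d_x=A\d_x$ for all large $n$;
\itm{b} $\|A_n\|\to\l$;
\itm{c} the eigenvalue $\|A_n\|$ is simple, and has an eigenvector $v_n\geq0$ with $v_n(o)=1$.

The approximation is {\it free} if $A_n=A_{\La_n}$. We set $H_n=\l-A_n$ and $E_n=\l-\|A_n\|$.
\end{Dfn}

Condition $(c)$ holds whenever $A_n$ is irreducible. Thus every connected exhaustion gives a free approximation, and the periodic boundary conditions of \cite{FGI} give an approximation as well. For any approximation,
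\begin{equation}\label{strong}
\m_n\to\m,\quad\varphi\in C(\br)\quad\Longrightarrow\quad\varphi(H_n-\m_n)\to\varphi(H-\m).
\end{equation}
Indeed, this follows from $(a)$ for polynomials, and then from $(b)$ and the Weierstrass theorem.

\section{Statistical mechanics on graphs}

We refer to \cite{BR} for the algebra $\ccr(\gph)$ generated by the Weyl operators $W(\xi)$, $\xi\in\gph$, and for the KMS condition. Let $\gph_0$ be the space of finitely supported functions on $X$. A positive semidefinite matrix $T$ defines a quasi--free state on $\ccr(\gph_0)$ by
$$
\om(W(\xi))=\exp\big(-\tfrac14\|\xi\|^2-\tfrac12\langle\xi,T\xi\rangle\big).
$$
This state is locally normal, and $T(x,x)$ is the mean number of particles at $x$.

Fix $\b>0$. Given an approximation and chemical potentials $\m_n$, which are always assumed to satisfy $\m_n<E_n$, we set
$$
T_n=b(H_n-\m_n),\qquad\G_n=(H_n-\m_n)^{-1}.
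$$
The {\it Gibbs state} in $\La_n$ is the state defined by $T_n$. If $T_n\to T$, the Gibbs states converge to the state defined by $T$. If $T_n(o,o)\to\infty$, they have no locally normal limit \cite[Lemma 3.2]{FGI}.

The function $\m\mapsto b(H-\m)(o,o)$ is strictly increasing on $(-\infty,0)$. We call its limit $\r_o\in(0,\infty]$ at $\m=0$ the {\it local critical density}. Since $b(t)-(\b t)^{-1}$ is continuous on $\br$, $\r_o$ is finite exactly when $A$ is transient. In that case, as in \cite[Lemma 10.1]{FGI}, \eqref{strong} gives
\begin{equation}\label{reduction}
\m_n\to0\quad\Longrightarrow\quad T_n-b(H)-\b^{-1}(\G_n-G)\to0 .
\end{equation}

An amenable exhaustion $\{\Om_m\}$ has {\it integrated density of states} $N$ if
$$
|\Om_m|^{-1}\Tr\varphi(H_{\Om_m})\to\int\varphi\,dN,\qquad\varphi\in C(\br).
$$
This always holds along a subsequence, and it holds for the essentially periodic graphs of \cite{FGI}. The {\it critical density} is then $\r_c(\b)=\int b\,dN\in(0,\infty]$.

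The space $\gph_0$ is not invariant under the dynamics, so we shall also use
$$
\cs=\Big\{\xi:\ \sum_xR^{|x|}|\xi(x)|<\infty\ \text{ for all }R\geq1\Big\}.
$$
Since $A$ is bounded for each of these weighted norms, $e^{itH}\cs=\cs$. If $A$ is transient, then $\|H^{-1/2}\d_x\|\leq\l^{|x|}G(o,o)^{1/2}$, hence $\cs$ is contained in the domain of $H^{-1/2}$.

\section{Some results on Perron--Frobenius weights}

Let
$$
\cp=\{v\geq0:\ Av=\l v,\ v(o)=1\}.
$$
By \eqref{harnack}, $\l^{-|x|}\leq v(x)\leq\l^{|x|}$ on $\cp$, so $\cp$ is a compact metrizable convex set. For the same reason, the sequence $\{v_n\}$ of any approximation is relatively compact, and its limit points lie in $\cp$.

\begin{Dfn}
A weight $v\in\cp$ is {\it admissible} if it is square summable on every gapped set with finite boundary. The set of admissible weights is denoted by $\cp_0$.
\end{Dfn}

Let $U$ be gapped with finite boundary, and $v\in\cp$. On $U$ we have $\l v=A_Uv+A(1_{\partial U}v)$. Iterating this identity we get
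\begin{equation}\label{poisson}
v\geq\sum_{z\in\partial U}v(z)\,G_U^0A\d_z\quad\text{on }U.
\end{equation}
The right hand side is the only solution in $\ell^2(U)$ of $H_Uf=1_UA(1_{\partial U}v)$. Hence equality holds throughout $U$ if and only if $v$ is square summable on $U$.

\begin{Lemma}\label{face}
$(i)$ The set $\cp_0$ is compact and convex. A probability measure on $\cp$ whose barycenter lies in $\cp_0$ is carried by $\cp_0$.
\itm{ii} Let $\{\La_n\}$ be an exhaustion and $t_n\to0$. Suppose that $u_n\in\ell^2(\La_n)$, $u_n\to u$, and $\sup_n\|(H_{\La_n}-t_n)u_n\|<\infty$. Then $u$ is square summable on every gapped set with finite boundary.
\itm{iii} For a free approximation, the limit points of $\{v_n\}$ lie in $\cp_0$. In particular $\cp_0\neq\emptyset$.
\end{Lemma}
\begin{proof}
$(i)$ A set $U$ with finite boundary is a union of some of the finitely many components of $X\setminus\partial U$, so there are countably many such sets. At each $x\in U$, the difference of the two sides of \eqref{poisson} is a nonnegative continuous affine function of $v\in\cp$. The claims follow because $\cp_0$ is the common zero set of these countably many functions.

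$(ii)$ Let $U$ be gapped with finite boundary. On $U\cap\La_n$ we have
$$
(H_{U\cap\La_n}-t_n)(1_Uu_n)=(H_{\La_n}-t_n)u_n+A(1_{\partial U}u_n).
$$
The right hand side is bounded in $\ell^2$, and $H_{U\cap\La_n}-t_n\geq E(U)/2$ for large $n$. Thus $\|1_Uu_n\|$ is bounded, and Fatou's lemma applies.

$(iii)$ Take $u_n=v_n$ and $t_n=E_n$ in $(ii)$.
\end{proof}

\begin{Lemma}\label{compact}
Let $r_n\to\infty$ and $t_n\to0$. Let $\nu_n$ be finitely supported probability measures on the set of functions $u\geq0$ such that $u(o)=1$ and $(H-t_n)u=0$ on $B_{r_n}$. Then there is a probability measure $\nu$ on $\cp$ such that, along a subsequence, $\int\Phi\,d\nu_n\to\int\Phi\,d\nu$ for every continuous function $\Phi$ of finitely many values of $u$.
\end{Lemma}
\begin{proof}
Replace $u$ by $1_{B_{r_n}}u$. By \eqref{harnack}, for large $n$ the measures then live on the compact metrizable space $\prod_x[0,(\l+1)^{|x|}]$. A weak limit point $\nu$ satisfies $\int|(Hu)(x)|\,d\nu(u)=0$ for each $x$, hence it is carried by $\cp$.
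\end{proof}

We now show that an extreme admissible weight can be fed into a finite region through a single vertex.

\begin{Dfn}
A {\it gate} $(V,z,U)$ consists of disjoint connected sets $V,U$ and of a vertex $z\notin V\cup U$ adjacent to both, such that $V$ is finite and contains $o$, $U$ is not gapped, and no edge joins $V$ to $U$. Its {\it profile} is the function $G_V^0A\d_z$, normalized to $1$ at $o$.
\end{Dfn}

\begin{Lemma}\label{gate}
Let $A$ be transient, $v$ an extreme point of $\cp_0$, $S$ a finite set, and $\eps>0$. There is a gate with $V\supset S$ whose profile $p$ satisfies $|p-v|<\eps$ on $S$.
\end{Lemma}
\begin{proof}
The set $X\setminus B_{r+1}$ has finitely many components. Let $U_r$ be the union of those which are not gapped. It is nonempty by Lemma \ref{weyl}, because $X$ is not gapped. Put
$$
Z_r=\partial U_r\subset B_{r+1}\setminus B_r,\qquad V_r=X\setminus(U_r\cup Z_r).
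$$
Then $B_r\subset V_r$, each vertex of $Z_r$ has a neighbour in $B_r$, and $\partial V_r=Z_r$. Moreover $V_r$ is gapped, again by Lemma \ref{weyl}. As $v$ is admissible,
$$
v=\sum_{z\in Z_r}v(z)\,p_z\quad\text{on }V_r,\qquad p_z:=G^0_{V_r}A\d_z .
$$
Here $p_z\geq0$, $p_z(o)>0$, and $Hp_z=0$ on $B_{r-1}$. Let $\nu_r$ be the probability measure giving mass $v(z)p_z(o)$ to $p_z/p_z(o)$, and let $\nu$ be a limit as in Lemma \ref{compact}. Its barycenter is $v$, so it is carried by $\cp_0$. Since $v$ is extreme, $\nu$ is the point mass at $v$ (see \cite[Proposition 1.4]{P}).

Taking $\Phi(u)=\max_S|u-v|$, we find $r$ and $z\in Z_r$ with $S\subset B_r$ and $\Phi(p_z/p_z(o))<\eps$. Let $U$ be a component of $U_r$ adjacent to $z$. As $V\supset B_r$ increases through finite connected sets to the component of $o$ in $V_r$, $G_V^0A\d_z$ tends to $p_z$ on $S$. So a large enough $V$ has the required property.
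\end{proof}

\section{Examples}

If $X$ is periodic, an infinite set with finite boundary contains translates of all balls, hence it is not gapped. So $\cp_0=\cp$ in that case. We describe two inhomogeneous situations.

\begin{Exmp}[A modified ladder]\label{ladder1}
Let $X$ be the ladder $\bz\times\{0,1\}$ without the rung at $0$, with $o=(0,0)$, cf.\ \cite[Section 8]{FGI}. Here $\l=3$. Let $P_0$ be the projection onto $\d_0\in\ell^2(\bz)$. On the functions which are symmetric under the exchange of the rails, $H$ acts as $h=2-A_\bz+P_0$. On the antisymmetric ones it acts as $4-A_\bz-P_0\geq1$.

If $s>1$ and $s+s^{-1}=2+\eps$, then
$$
(h+\eps)^{-1}(j,j')=\frac{s^{-|j|-|j'|}}{1+s-s^{-1}},\qquad jj'\leq0 .
$$
So $A$ is transient, and $h^{-1}(j,j')=1$ for $jj'\leq0$. The symmetric weights are
$$
v^{a}(j)=1+a\max(j,0)+(1-a)\max(-j,0),\qquad0\leq a\leq1 .
$$
There are no others. Indeed the antisymmetric part of a weight is dominated by the symmetric one, so it grows at most linearly. By its difference equation it then decays exponentially, and therefore it vanishes. Finally, a half ladder is not gapped, whence $\cp_0=\cp=\{v^a\}$.
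\end{Exmp}

Let now $Y$ and $F$ be connected graphs of bounded degree, $Y$ being infinite and $F$ having a distinguished vertex $0$. The {\it comb} $X=Y\comb F$ has vertex set $Y\times F$ and adjacency operator $I\otimes A_F+A_Y\otimes P_0$. We take the root on the base $Y\times\{0\}$, and assume that $\l>\|A_F\|$. This holds for $\bz^d\comb\bz$, where $\l=2\sqrt{d^2+1}$. For $t>\|A_F\|$ set $g(t)=(t-A_F)^{-1}(0,0)$, and put $w=g(\l)^{-1}(\l-A_F)^{-1}\d_0$. The first assertion below is known, cf.\ \cite{FGI,F2}.

\begin{Prop}\label{combs}
The comb $X$ is transient if and only if $Y$ is. Every admissible weight has the form $v(y,f)=u(y)w(f)$, where $u$ is a Perron--Frobenius weight of $Y$.
\end{Prop}
\begin{proof}
For $t>\|A_F\|$, the Schur complement of $t-A$ on the base is $g(t)^{-1}-A_Y$. Hence $t>\l$ if and only if $g(t)^{-1}>\|A_Y\|$, and then $(t-A)^{-1}$ compresses to $(g(t)^{-1}-A_Y)^{-1}$ on the base. It follows that $g(\l)^{-1}=\|A_Y\|$, and letting $t\downarrow\l$ gives the first assertion.

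Each set $\{y\}\times(F\setminus\{0\})$ is gapped and has finite boundary. So equality holds there in \eqref{poisson}, which means that $v(y,f)=v(y,0)w(f)$. On the base, $Av=\l v$ then reads $A_Yu=g(\l)^{-1}u$, with $u=v(\cdot,0)$.
\end{proof}

Thus $\cp_0$ is a single point whenever $Y$ has just one normalized weight. This is so for $\bn$, for $\bz^d$, and for the Cayley graphs of infinite nilpotent groups, which are amenable and have only constant positive harmonic functions \cite{Mar}.

\section{Thermodynamical states in the condensation regime}

\subsection{General results}

By Definition \ref{approx} $(c)$, $T_n(o,o)$ increases continuously from $0$ to $\infty$ as $\m_n$ runs over $(-\infty,E_n)$. So the number of particles at the root can be prescribed at will, and we use it in place of the mean density.

\begin{Thm}\label{general}
Consider any approximation of $X$, and suppose that $T_n(o,o)\to\r\in(0,\infty)$.
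\itm{i} If $\r<\r_o$, then $\m_n\to\m<0$ and $T_n\to b(H-\m)$.
\itm{ii} If $\r\geq\r_o$, which requires $A$ to be transient, then $\m_n\to0$. The sequence $\{T_n\}$ is relatively compact, and each limit point has the form
\begin{equation}\label{mixture}
b(H)+(\r-\r_o)\int_\cp v\otimes v\,d\nu(v)
\end{equation}
for some probability measure $\nu$.
\itm{iii} If the approximation is free, $\nu$ can be taken on $\cp_0$.
\end{Thm}
\begin{proof}
The sequence $\m_n$ is bounded, since $E_n\to0$ and $T_n(o,o)\leq b(E_n-\m_n)$. Let $\m\leq0$ be the limit of a subsequence. If $\m<0$, then $T_n\to b(H-\m)$ along it by \eqref{strong}. So $\r=b(H-\m)(o,o)<\r_o$, and this equation determines $\m$. If $\m=0$, we apply \eqref{strong} to $\min(b,M)$ and let $M\to\infty$, obtaining $\r\geq\r_o$. This proves $(i)$ and the first claim in $(ii)$.

Let now $\r\geq\r_o$. For fixed $r$ we have $G_{B_r}^{\m_n}\to G^0_{B_r}$. Hence we can choose $r_n\to\infty$ so slowly that $G^{\m_n}_{B_{r_n}}\to G$ and that, for large $n$, $A_n\d_x=A\d_x$ for all $x\in B:=B_{r_n}$. Add the vertices of $\La_n\setminus B$ to $B$ one at a time, and apply \eqref{schur} to the corresponding principal submatrices of $H_n-\m_n$. We get
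$$
\G_n=G_B^{\m_n}+\sum_ku_k\otimes u_k .
$$
Each $u_k$ is nonnegative, by the Neumann series, and solves $(H-\m_n)u_k=0$ on $B$. If $u_k(o)=0$, then $u_k$ vanishes on $B$ by \eqref{harnack}. Therefore, on $B\times B$,
$$
\G_n-G_B^{\m_n}=a_n\int u\otimes u\,d\nu_n(u),\qquad a_n=\sum_ku_k(o)^2>0,
$$
where $\nu_n$ gives mass $u_k(o)^2/a_n$ to $u_k/u_k(o)$. By \eqref{reduction}, $a_n\to\b(\r-\r_o)$. Lemma \ref{compact}, applied to any subsequence, and \eqref{reduction} now give $(ii)$.

For $(iii)$ we may assume $\r>\r_o$, as $\nu$ is arbitrary otherwise. Along the subsequence,
$$
\G_n\d_o\to G\d_o+\b(\r-\r_o)\int v\,d\nu(v).
$$
By Lemma \ref{face} $(ii)$ this function is square summable on gapped sets with finite boundary. Both terms are nonnegative, so the barycenter of $\nu$ is admissible, and Lemma \ref{face} $(i)$ applies.
\end{proof}

If the boundary conditions may be chosen, the limits can be listed completely.

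\begin{Prop}\label{list}
Let $A$ be transient, and $K=c\int v\otimes v\,d\nu(v)$, where $c\geq0$ and $\nu$ is a probability measure on $\cp$. Then $b(H)+\b^{-1}K$ is the limit of $T_n$, for some approximation and some $\m_n$, if and only if the inverse of every finite principal submatrix of $G+K$ has nonpositive off--diagonal entries. This is the case for $K=c\,v\otimes v$, for every $v\in\cp$.
\end{Prop}
\begin{proof}
If $T_n\to b(H)+\b^{-1}K$, then $\m_n\to0$ and $\G_n\to G+K$. The inverse of a principal submatrix of $\G_n$ is a Schur complement of $H_n-\m_n$, and its off--diagonal entries are nonpositive by the Neumann series. This passes to the limit, because $G+K\geq(2\l)^{-1}$ as a form.

Conversely, take any exhaustion and let $M_n$ be the inverse of the submatrix of $G+K$ on $\La_n$. Put $A_n=\l-M_n$ and $\m_n=0$. By \eqref{schur} we have $G+K\geq G^0_{\La_n}$ as forms, so $M_n\leq H_{\La_n}$. Thus the diagonal entries of $A_n$ are nonnegative, like the other ones. Since $(G+K)H\d_x=\d_x$, condition $(a)$ holds. As $M_n$ is positive definite, $\|A_n\|<\l$, and together with $(a)$ this gives $(b)$. Condition $(c)$ holds because $M_n^{-1}$ has strictly positive entries. Finally $\G_n\to G+K$, and \eqref{reduction} applies.

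For the last claim take a connected exhaustion and $f_n=H_{\La_n}(1_{\La_n}v)$. This function is nonnegative, and is supported on the neighbours of $\partial\La_n$. The matrices
$$
A_n=A_{\La_n}+\frac{c\,f_n\otimes f_n}{1+c\langle f_n,v\rangle}
$$
satisfy $(\l-A_n)^{-1}=G^0_{\La_n}+c\,v\otimes v$ on $\La_n$. As before they form an approximation, and we take $\m_n=0$.
\end{proof}

\subsection{The choice of $\m_n$}

From now on $A$ is transient and the approximations are free. For a finite set $Q$, we denote by $e_1\leq e_2\leq\cdots$ the eigenvalues of $H_Q$, and by $\phi_j$ corresponding real orthonormal eigenvectors, with $\phi_1\geq0$. When $Q=\La_n$ we have $e_1=E_n>0$ and, with $c_n$ as in \eqref{cn},
$$
\frac{\phi_1\otimes\phi_1}{e_1-\m_n}=c_n\,v_n\otimes v_n .
$$
We first show that only the levels comparable with $E_n$ can contribute to the condensate.

\begin{Prop}\label{low}
For every free approximation, every $\kappa>1$ and every sequence $\m_n\to0$,
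$$
\G_n-\sum_{e_j\leq\kappa E_n}\frac{\phi_j\otimes\phi_j}{e_j-\m_n}\to G .
$$
\end{Prop}
\begin{proof}
Let $\chi:\br\to[0,1]$ be continuous, equal to $1$ on $(-\infty,\eps]$ and to $0$ on $[2\eps,\infty)$. For large $n$ the matrix in the statement is
$$
(1-\chi(H_n))\G_n+J_n,\qquad J_n=\sum_{e_j>\kappa E_n}\chi(e_j)\frac{\phi_j\otimes\phi_j}{e_j-\m_n}.
$$
By \eqref{strong} the first term tends to $(1-\chi(H))H^{-1}$, which tends to $G$ as $\eps\to0$. If $e_j>\kappa E_n$, then $e_j-\m_n\geq(1-\kappa^{-1})e_j$. Hence, as operators,
$$
0\leq J_n\leq\frac\kappa{\kappa-1}\,\chi(H_n)H_n^{-1}.
$$
Since $H_n^{-1}=G^0_{\La_n}\to G$ and $(1-\chi(H_n))H_n^{-1}\to(1-\chi(H))H^{-1}$, we get
$$
\limsup_nJ_n(x,x)\leq\frac\kappa{\kappa-1}\int_{[0,2\eps]}\frac{dm_x(t)}t\,.
$$
By transience this vanishes as $\eps\to0$. The other entries of $J_n$ are controlled by the Cauchy--Schwarz inequality.
\end{proof}

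We say that an approximation has the {\it one mode property} if, for every $\b>0$ and every sequence $\m_n\to0$,
\begin{equation}\label{onemode}
T_n-b(H)-\frac{c_n}\b\,v_n\otimes v_n\to0 .
\end{equation}
No bound on $c_n$ is assumed here. Proposition \ref{low} and \eqref{reduction} give at once the following criterion.

\begin{Cor}\label{criterion}
A free approximation has the one mode property if, for some $\kappa>1$ and all $x\in X$,
$$
\lim_n\sum_{j\geq2,\ e_j\leq\kappa e_1}\frac{\phi_j(x)^2}{e_j-e_1}=0 .
$$
In particular, it has this property if $\liminf_ne_2/e_1>1$.
\end{Cor}

The last condition holds for cubes in $\bz^d$, where $e_2/e_1\to(d+3)/d$, and for initial intervals of $\bn$, where $e_2/e_1\to4$.

\subsection{The choice of the regions}

The next Lemma is the main step.

\begin{Lemma}\label{key}
Let $A$ be transient and $\l>2$. Let $Y\subset X$ be connected and not gapped, let $V\subset Y$ be a finite connected set containing $o$, and $\eps>0$. There is a finite connected set $Q$, with $V\subset Q\subset Y$, such that
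\begin{equation}\label{keyineq}
e_1\leq\eps,\qquad\sum_{j\geq2,\ e_j\leq2e_1}\frac{\phi_j(x)^2}{e_j-e_1}\leq\eps\quad(x\in V).
\end{equation}
If $Y=X$ and $V=B_r$, we can also require that each $x\in Q$ either is joined to $o$ by a path of length $|x|$ in $Q$, or satisfies $\phi_1(o)\geq\l^{-3|x|}$.
\end{Lemma}
\begin{proof}
The {\it level} of a vertex of $Y$ is its distance from $V$ in the graph $Y$. A path $y_1,y_2,\dots$ in $Y$ is {\it straight} if $y_k$ has level $k$. A straight path has no chords, and only its first vertex is adjacent to $V$. We shall take for $Q$ the union of $V$, of a straight path, and of a set $D$ which starts at a large level $\ell$. The letter $C$ denotes constants independent of $\ell$ and $D$.

\smallskip\noindent{\it Step 1: decay along straight paths.}
Call a vertex of level $1$ {\it good} if an infinite straight path starts from it. By K\"onig's lemma, every sufficiently long straight path starts from a good vertex. For each good $z$, let $L_z$ be the union of $V$ and of an infinite straight path $y_1=z,y_2,\dots$. A half line has norm $2<\l$, so $L_z$ is gapped by Lemma \ref{weyl}, and $E(L_z)\leq\l-2$.

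Fix $\theta\in(0,\eps]$ so small that $2\theta<E(L_z)$ for the finitely many good $z$, and that the number $s>1$ defined by $s+s^{-1}=\l-2\theta$ satisfies
\begin{equation}\label{s}
s>\l/2 .
\end{equation}
This is possible because $s\to\l/2+\sqrt{\l^2/4-1}$ as $\theta\to0$. For $x\in V$, the sequence $g_k=G_{L_z}^{2\theta}(x,y_k)$ is square summable and solves $g_{k-1}+g_{k+1}=(s+s^{-1})g_k$ for $k\geq2$. Therefore
\begin{equation}\label{decay}
G_{L_z}^{2\theta}(x,y_k)\leq Cs^{-k},\qquad x\in V .
\end{equation}

\smallskip\noindent{\it Step 2: a thin region of low energy.}
Fix an integer $q\geq2\l/\theta$. The {\it shell} at $\ell$ is the set of vertices with level in $[\ell,\ell+q)$. We claim that, for arbitrarily large $\ell$, this shell has a connected component $D$ with $E(D)\leq\theta$.

Indeed, for any $L$, the set of vertices of level at least $L$ is not gapped, by Lemma \ref{weyl}. So it carries a finitely supported unit vector $f\geq0$ with $\langle f,Af\rangle\geq\l-\theta/2$. For each residue $i$ modulo $q$, consider the edges joining a level $k\equiv i$ to the level $k+1$. These $q$ families are disjoint, so one of them contributes at most $\l/q\leq\theta/2$ to $\langle f,Af\rangle$. Deleting it splits $Y$ into shells. Some component $D$ of one of these shells meets the support of $f$ and has $\|A_D\|\geq\l-\theta$. For that shell $\ell>L-q$, which proves the claim.

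By Lemma \ref{spheres}, $|D|\leq C(\l/2)^{2\ell}$. Let $\psi>0$ be the unit Perron--Frobenius vector of $D$. Its maximum is at least $|D|^{-1/2}$. Starting from a maximum point and going down one level at a time, we stay in $D$ and reach a vertex $a$ of level $\ell$ in less than $q$ steps. By \eqref{harnack},
\begin{equation}\label{psi}
\psi(a)^2\geq\l^{-2q}|D|^{-1}\geq C^{-1}(\l/2)^{-2\ell}.
\end{equation}
Let now $y_1,\dots,y_\ell=a$ be a straight path. We take $\ell\geq3$ so large that $z=y_1$ is good, and set
$$
y=y_{\ell-1},\qquad Q'=V\cup\{y_1,\dots,y_{\ell-2}\},\qquad Q=Q'\cup\{y\}\cup D .
$$
The set $Q$ is connected, and the only edge between $Q'$ and $Q\setminus Q'$ joins $y_{\ell-2}$ to $y$. The graph $Q'$ is isomorphic to an initial part of $L_z$, by a map fixing $V$. In particular $E(Q')>2\theta$.

\smallskip\noindent{\it Step 3: the spectral gap.}
By eigenvalue interlacing,
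$$
e_2\geq E(Q\setminus\{y\})=\min\{E(Q'),E(D)\}=E(D).
$$
The compression of $A_Q$ to the span of $\psi$ and $\d_y$ is $\left(\begin{smallmatrix}\alpha&\g\\ \g&0\end{smallmatrix}\right)$, where $\alpha=\|A_D\|$ and $\g\geq\psi(a)$. Its largest eigenvalue $\alpha'$ satisfies $\alpha'(\alpha'-\alpha)=\g^2$ and $\alpha'\leq\|A_Q\|\leq\l$. So $E(D)-e_1\geq\psi(a)^2/\l$. It follows that $e_1<\theta\leq\eps$ and, by \eqref{psi},
\begin{equation}\label{gap}
e_2-e_1\geq E(D)-e_1\geq C^{-1}(\l/2)^{-2\ell}.
\end{equation}

\smallskip\noindent{\it Step 4: the low levels on $V$.}
Let $e_j\leq2e_1$, so that $e_j<2\theta<E(Q')$. The eigenvalue equation on $Q'$ gives
$$
\phi_j(x)=G_{Q'}^{e_j}(x,y_{\ell-2})\,\phi_j(y),\qquad x\in V.
$$
By the monotonicity of \eqref{neumann} and by \eqref{decay}, $|\phi_j(x)|\leq Cs^{-\ell}|\phi_j(y)|$. Since $\sum_j\phi_j(y)^2=1$, \eqref{gap} shows that the sum in \eqref{keyineq} is at most $C(\l/2s)^{2\ell}$. By \eqref{s}, this is less than $\eps$ for large $\ell$.

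Finally, on $Q\setminus\{y\}$ we have $\phi_1=\phi_1(y)\,G^{e_1}_{Q\setminus\{y\}}A\d_y$. So \eqref{gap} and \eqref{harnack} give
$$
1=\|\phi_1\|\leq C(\l/2)^{2\ell}\phi_1(y)\leq C4^{-\ell}\l^{3\ell}\phi_1(o),
$$
and $\phi_1(o)\geq\l^{-3\ell}$ for large $\ell$. If $Y=X$ and $V=B_r$, the vertices of $Q\setminus D$ satisfy the first alternative in the statement. Those of $D$ have $|x|\geq\ell$, and satisfy the second one.
\end{proof}

The case $\l=2$ is elementary.

\begin{Lemma}\label{two}
If $A$ is transient and $\l=2$, then $X$ is the half line $\bn$.
\end{Lemma}
\begin{proof}
Otherwise $X$ contains, as a not necessarily induced subgraph $Y$, a cycle, or $\bz$, or a half line with two further leaves at its endpoint. In each case $\sum_k2^{-k}A_Y^k$ has infinite entries. In the first two this is the recurrence of the simple random walk. In the third one, $A_Y$ acts on the functions which agree at the two leaves as $A_\bz$ does on even functions, up to a rescaling of the coordinates. Hence $G$ has infinite entries.
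\end{proof}

To control the mean density we need one more fact.

\begin{Lemma}\label{net}
Let $Z\subset X$ be maximal among the sets whose points have mutual distances greater than $2n$, where $n\geq1$. Then $X\setminus Z$ is gapped, and $\limsup_m|Z\cap\Om_m|/|\Om_m|\leq1/(n+1)$ for every amenable exhaustion $\{\Om_m\}$.
\end{Lemma}
\begin{proof}
Take $v\in\cp$. The Markov chain with transition probabilities $A(x,y)v(y)/(\l v(x))$ moves to each neighbour with probability at least $\l^{-2}$. By maximality of $Z$, from any vertex it visits $Z$ within $2n$ steps with probability at least $\l^{-4n}$. This means that $A_{X\setminus Z}^{2n}v\leq(1-\l^{-4n})\l^{2n}v$, and Schur's test gives $\|A_{X\setminus Z}\|<\l$.

The balls of radius $n$ centered in $Z\cap\Om_m$ are disjoint, and have at least $n+1$ points each. They lie in the $n$--neighbourhood of $\Om_m$, which has $(1+o(1))|\Om_m|$ points.
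\end{proof}

\subsection{Conclusion}

Recall that $\cp_0$ has extreme points, by Lemma \ref{face} and the Krein--Milman theorem.

\begin{Thm}\label{main}
Let $X$ be an infinite connected graph of bounded degree with transient adjacency operator, and let $v$ be any extreme point of $\cp_0$.
\itm{i} There is a connected exhaustion whose free approximation has the one mode property and satisfies $v_n\to v$. Consequently, for every $\b>0$ and every sequence $\m_n\to0$, the Gibbs states have a locally normal limit if and only if
$$
c=\lim_n\frac1{(E_n-\m_n)\|v_n\|^2}
$$
exists and is finite. In that case
\begin{equation}\label{mainlaw}
\lim_n\,\langle\xi,b(H_n-\m_n)\eta\rangle=\langle\xi,b(H)\eta\rangle+\frac c\b\langle\xi,v\rangle\langle v,\eta\rangle,\qquad\xi,\eta\in\gph_0 .
\end{equation}
Every $c\geq0$ occurs.
\itm{ii} Suppose that $\{\Om_m\}$ is an amenable exhaustion with integrated density of states $N$. Then there is a free approximation, by sets $\La_n\subset\Om_{m_n}$ with $|\La_n|/|\Om_{m_n}|\to1$, which has all the properties in $(i)$ except connectedness, and for which
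$$
\lim_n\,|\La_n|^{-1}\Tr b(H_n-\m_n)=\r_c(\b)
$$
whenever $\m_n\to0$ and $c_n$ is bounded.
\itm{iii} If $v$ is not prescribed, but only required to lie in $\cp_0$, the exhaustions in $(i)$ and $(ii)$ can be chosen so that \eqref{mainlaw} holds for all $\xi,\eta\in\cs$.
\end{Thm}
\begin{proof}
$(i)$ We claim that, given a finite set $S\ni o$ and $\eps>0$, there is a finite connected $Q\supset S$ such that \eqref{keyineq} holds for $x\in S$, and $|\phi_1/\phi_1(o)-v|<\eps$ on $S$.

If $\l=2$, then $X=\bn$ by Lemma \ref{two}. There is only one weight and $e_2/e_1\to4$, so a long initial interval will do. If $\l>2$, take the gate $(V,z,U)$ given by Lemma \ref{gate}, and apply Lemma \ref{key} to $Y=V\cup\{z\}\cup U$, with some $\eps'<\min\{\eps,E(V)\}$. Since $z$ is the only vertex of $Y\setminus V$ adjacent to $V$,
$$
\phi_1=\phi_1(z)\,G_V^{e_1}A\d_z\quad\text{on }V .
$$
Hence $\phi_1/\phi_1(o)$ tends to the profile of the gate as $\eps'\to0$, and the claim follows.

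Start from $\La_0=\{o\}$, and let $\La_n$ be the set $Q$ associated with $S=\La_{n-1}\cup B_n$ and $\eps=1/n$. Then $v_n\to v$, and \eqref{onemode} holds by Corollary \ref{criterion}. In particular $T_n(o,o)=\r_o+c_n/\b+o(1)$, and the statements on convergence follow. Finally, $\phi_1(o)^2/E_n\leq G(o,o)$ shows that $\|v_n\|=\phi_1(o)^{-1}\to\infty$. So a given $c>0$ is obtained with $\m_n=E_n-c^{-1}\|v_n\|^{-2}$, and $c=0$ with $\m_n=E_n-\|v_n\|^{-1}$.

$(ii)$ Suppose that $\La_{n-1}$ is given. Let $Z_n$ be as in Lemma \ref{net}, and $\g_n=E(X\setminus Z_n)>0$. Let $Q_n$ be the set $Q$ associated with $S=\La_{n-1}\cup B_n$ and $\eps=\min\{1,\g_n\}/(n+2)$, and let $v_n$ be its ground state, normalized at $o$. We put
$$
R_n=\Om_m\setminus(Z_n\cup Q_n\cup\partial Q_n),\qquad\La_n=Q_n\cup R_n .
$$
Here $m=m_n>m_{n-1}$ is taken so large that $Q_n\subset\Om_m$ and, with $\varphi_n(t)=1/\max\{t,\g_n\}$,
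$$
\frac{|\Om_m\setminus R_n|}{|\Om_m|}\leq\frac1n,\qquad
\frac{|Q_n|\,\|v_n\|^2}{|\Om_m|}\leq\frac1n,\qquad
\frac{\Tr\varphi_n(H_{\Om_m})}{|\Om_m|}\leq\int\frac{dN(t)}t+\frac1n .
$$
We have $H_n=H_{Q_n}\oplus H_{R_n}$ and $H_{R_n}\geq\g_n\geq(n+2)E(Q_n)$. So $E_n=E(Q_n)$, and the levels not exceeding $2E_n$ are those of $Q_n$. Hence the proof of $(i)$ applies unchanged.

By interlacing, the normalized eigenvalue counting measures of $H_n-\m_n$ converge weakly to $dN$. Therefore
$$
\liminf_n|\La_n|^{-1}\Tr\G_n\geq\int t^{-1}dN(t).
$$
Again by interlacing, the $j$--th eigenvalue $t$ of $H_{R_n}$ is at least the $j$--th eigenvalue of $H_{\Om_m}$. It is also at least $\g_n$, so that $t-\m_n\geq\frac{n+1}{n+2}\,t$. Thus
$$
\Tr\G_n\leq c_n|Q_n|\,\|v_n\|^2+\frac{n+2}{n+1}\Tr\varphi_n(H_{\Om_m}),
$$
and $|\La_n|^{-1}\Tr\G_n\to\int t^{-1}dN(t)$. The claim follows because $b(t)-(\b t)^{-1}$ is continuous.

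$(iii)$ In the two constructions, take instead for $Q$ the set given by Lemma \ref{key} for $Y=X$ and a ball $V=B_r\supset S$; if $X=\bn$, keep the intervals. Pass to a subsequence along which $v_n$ converges. The limit lies in $\cp_0$ by Lemma \ref{face}, and the arguments above still apply.

Let $\m_n\to0$ and $c_n\to c<\infty$, so that $\G_n(o,o)$ is bounded. If $x$ is joined to $o$ by a path of length $|x|$ in $\La_n$, then $\G_n(x,x)\leq(\l-\m_n)^{2|x|}\G_n(o,o)$ by \eqref{harnack}. At the other vertices of $Q$,
$$
\G_n(x,x)\leq(E_n-\m_n)^{-1}=c_n\phi_1(o)^{-2}\leq c_n\l^{6|x|}.
$$
On $R_n$ we have $\G_n(x,x)\leq2G^0_{R_n}(x,x)\leq2\l^{2|x|}G(o,o)$. Since $0\leq T_n\leq\b^{-1}\G_n$ as operators, we obtain $|T_n(x,y)|\leq C^{1+|x|+|y|}$ uniformly in $n$. Dominated convergence extends \eqref{mainlaw} to $\cs$.
\end{proof}

Following \cite{F2}, let $\cw_X$ be the set of the weights which are limits of $v_n$ along some connected exhaustion.

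\begin{Cor}\label{unique}
Let $A$ be transient. Then $\cw_X$ contains all the extreme points of $\cp_0$, and its closed convex hull is $\cp_0$. Moreover, for any $\r>\r_o$ the following are equivalent:
\itm{i} there is exactly one admissible weight $v$;
\itm{ii} $v_n$ converges along every connected exhaustion;
\itm{iii} the Gibbs states with $T_n(o,o)=\r$ converge along every connected exhaustion.

In this case $T_n\to b(H)+(\r-\r_o)\,v\otimes v$ for every free approximation, whenever $T_n(o,o)\to\r$.
\end{Cor}
\begin{proof}
The first sentence follows from Theorem \ref{main}, Lemma \ref{face} and the Krein--Milman theorem. If $(i)$ holds, Lemma \ref{face} $(iii)$ and Theorem \ref{general} give all the other statements. Otherwise $\cp_0$ has two extreme points $v\neq v'$. From the exhaustions associated with them by Theorem \ref{main}, we form a single one which has infinitely many terms from each. Along it $v_n$ has the limit points $v$ and $v'$. If $T_n(o,o)=\r$, then $\m_n\to0$, and $c_n\to\b(\r-\r_o)>0$ by \eqref{onemode}. So $T_n$ has two limit points too.
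\end{proof}

By Proposition \ref{combs}, the last sentence of the Corollary applies to $\bz^d\comb\bz$ for $d\geq3$. More generally, it applies to any comb with $\l>\|A_F\|$ whose base is transient and has one weight. The regions need not be products, nor amenable.

We now show that, in Theorem \ref{main}, neither the choice of the exhaustion nor the extremality of $v$ can be dispensed with.

\begin{Exmp}\label{ladder2}
In the ladder of Example \ref{ladder1}, take $\La_n=\{|j|<n\}\times\{0,1\}$. The two lowest eigenvectors are symmetric. They are proportional to $\sin k(n-|j|)$ and to $\sin(\pi j/n)$, where $k=\pi/(n+2)+O(n^{-4})$ is the first positive root of $\tan kn=-2\sin k$. Their eigenvalues are $2-2\cos k$ and $2-2\cos(\pi/n)$, and all the other levels exceed $2E_n$ for large $n$. Hence
$$
v_n\to v^{1/2},\qquad\|v_n\|^2\sim\frac{n^3}{2\pi^2},\qquad e_2-e_1\sim\frac{4\pi^2}{n^3},\qquad\phi_2(j)=\frac{\sin(\pi j/n)}{\sqrt{2n}}\,.
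$$
If $c_n\to c\in(0,\infty)$, then $e_2-\m_n\sim(4+2/c)\pi^2n^{-3}$. With $u(j)=j$, Proposition \ref{low} gives
$$
T_n\to b(H)+\frac c\b\,v^{1/2}\otimes v^{1/2}+\frac c{\b(8c+4)}\,u\otimes u .
$$
The condensate has rank two, and \eqref{law} fails.

Suppose next that $\G_n\to\G=G+c\,v^a\otimes v^a$ for some free approximation, with $c>0$. The set $S=\{0\}\times\{0,1\}$ separates the ladder. So $\G_n(x,y)=\G_n(x,S)\G_n(S,S)^{-1}\G_n(S,y)$ for $x,y$ on opposite sides of $S$, and the same holds for $\G$. On symmetric functions $\G$ acts as $\g=h^{-1}+2c\,v^a\otimes v^a$, and we get
$$
0=\g(1,-1)\g(0,0)-\g(1,0)\g(0,-1)=2c\,a(1-a).
$$
Thus the extreme weights $v^0$ and $v^1$ are the only ones which can condense alone.
\end{Exmp}

\begin{Rem}
$(i)$ Transience is necessary in Theorem \ref{main}. On a recurrent graph $\r_o=\infty$, so only case $(i)$ of Theorem \ref{general} occurs, in agreement with \cite[Theorem 3.11]{FGI} and \cite{F2}.
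\itm{ii} The limit of the mean densities is a property of the exhaustion. For cubes in $\bz^3$ a condensate raises it above $\r_c(\b)$, and for the regions of Theorem \ref{main} $(ii)$ it does not. This is why Theorem \ref{general} is stated in terms of the density at one site.
\itm{iii} With free boundary conditions, $\cp_0$ is the smallest closed convex set carrying all the measures $\nu$ in \eqref{mixture}. When $\cp_0$ is not a single point, we do not determine exactly which measures on it occur.
\end{Rem}

We close by checking that all the limits are equilibrium states. For a single weight this is due to \cite{FGI,F2}, and the proof is the usual one.

\begin{Prop}
Let $A$ be transient. The states defined by \eqref{mixture} extend to $\b$--KMS states on $\ccr(\cs)$, for the dynamics $W(\xi)\mapsto W(e^{itH}\xi)$.
\end{Prop}
\begin{proof}
Write \eqref{mixture} as $b(H)+K$. Both terms are finite positive forms on $\cs$. For $v\in\cp$ and $\eta\in\cs$ we have $\langle v,H\eta\rangle=0$. The exponential series converges in the norms defining $\cs$, hence $\langle v,e^{itH}\eta\rangle=\langle v,\eta\rangle$. Thus $\langle\xi,Ke^{itH}\eta\rangle$ does not depend on $t$, and
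$$
\om\big(W(\xi)W(e^{itH}\eta)\big)=C\exp\Big(-\tfrac12\langle\xi,(1+b(H))e^{itH}\eta\rangle-\tfrac12\langle\eta,b(H)e^{-itH}\xi\rangle\Big),
$$
where $C=\om(W(\xi))\om(W(\eta))e^{-\operatorname{Re}\langle\xi,K\eta\rangle}$. This function is entire in $t$, and bounded on horizontal strips. Since $(1+b(s))e^{-\b s}=b(s)$, its value at $t+i\b$ is $\om\big(W(e^{itH}\eta)W(\xi)\big)$.
\end{proof}

\end{document}
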